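\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{url}

\newcommand{\M}{\mathscr{M}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\mainmatter

\title{A Short Proof that Approximate Probabilistic Bisimulation Bounds the Distance between Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximate Bisimulation and Traces: a Short Proof}
\institute{}
\maketitle

\begin{abstract}
Bian and Abate proved that if two states of a labelled Markov chain are $\eps$-bisimilar, then their distributions over traces of length $k+1$ are within $1-(1-\eps)^k$ in total variation. Their argument matches the successors of the two states by a measure-theoretic version of Hall's theorem. This work proves the same tight bound, over arbitrary measurable state spaces, in about a dozen lines and with no matching, coupling or duality theorem. We follow the sum of the two error probabilities of an observer who tries to tell the states apart. Applying the definition of $\eps$-bisimulation to level sets, and integrating over the level, shows that each transition costs at most a factor $1-\eps$. The same step gives a tight bound on expected rewards.
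\end{abstract}

\section{Introduction}

When a Markov model is replaced by a simpler one, the error can usually be checked only one transition at a time, whereas the properties to be verified concern whole runs. A standard one-step notion of closeness is $\eps$-bisimulation, due to Desharnais, Laviolette and Tracol \cite{DLT08}. Bian and Abate \cite[Theorem 4]{BA17} determined what it guarantees about runs: over $k$ transitions, the probabilities that two $\eps$-bisimilar states give to a set of traces differ by at most $1-(1-\eps)^k$. Their theorem makes no assumption on the state space beyond a $\sigma$-algebra, and so applies to abstractions of continuous models.

The proof in \cite{BA17} is an induction on $k$. Its inductive step takes several pages, most of them spent on splitting the two successor distributions into pieces that can be paired off. The pairing comes from the extension of Hall's theorem by Bollob\'as and Varopoulos \cite{BV75}.

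In this paper we show that nothing needs to be paired. We write the bound as
\[
\mathbb P_{s_1}[\,\text{trace}\notin A\,]+\mathbb P_{s_2}[\,\text{trace}\in A\,]\;\geq\;(1-\eps)^k .
\]
In this form the inductive step amounts to integrating the defining inequality of $\eps$-bisimulation over an interval of length $(1-\eps)^k$, which produces $(1-\eps)^{k+1}$ directly. The only tool is the formula for an expectation as an integral of tail probabilities. As a by-product we bound differences of expected rewards, an extension proposed at the end of \cite{BA17}.

\smallskip
\noindent\textbf{Related Work. }
We know of no proof other than that of \cite{BA17} for the sharp bound in this generality. Neighbouring results fall into two groups.

The first group works with couplings. For discrete chains, $\eps$-bisimulation has been characterised by flows in the finite case \cite{DLT08}, by weight functions in the finitely branching case \cite{SBKPQ24}, and by $\eps$-couplings \cite{DS26}. Bartoletti, Murgia and Zunino \cite{BMZ23} use the max-flow min-cut theorem to obtain, for countable chains, errors that are linear in the horizon. On Polish spaces, Haesaert, Soudjani and Abate \cite{HSA17} obtain a bound of the same shape as the one above for relations whose definition already supplies a measurable coupling kernel. With a coupling in hand the induction is easy, but deriving one from the definition used here takes a duality theorem such as Hall's or Strassen's \cite{S65}.

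The second group avoids couplings, and contains the work closest to ours. In the setting of differential privacy, Sato \cite[Section 2.2]{S16} compares measures by the same kind of inequality between sets, and states that it extends from sets to $[0,1]$-valued functions, referring to \cite{KS15} for the method of proof. His composition rule adds the errors, which here would give $k\eps$. Our Lemma~\ref{lem:step} is a rescaled form of that extension, and we do not claim it as a new inequality. The level-set argument by which we prove it is classical too: it appears in optimal transport with $\{0,1\}$-valued costs \cite[Chapter 1]{V03}, and as threshold rounding of fractional vertex covers in bipartite graphs. Lobel and Parr \cite{LP24} obtain sharp bounds for two discrete models on a common state space by following the overlap of distributions instead of their distance, and the quantity we follow is a form of that overlap. Our contribution is to combine these ideas into a short and complete proof of the theorem of \cite{BA17}.

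\smallskip
\noindent\textbf{Structure of this article. }
Sections~\ref{sect:prelim} and~\ref{sect:traces} recall the definitions. Section~\ref{sect:main} contains the whole proof, followed by the example showing tightness. Section~\ref{sect:rewards} treats rewards, and Section~\ref{sect:other} compares the proof with those based on matchings.

\section{Preliminaries}
\label{sect:prelim}

The definitions in this section and the next are those of \cite{BA17}.

\subsection{Labelled Markov Chains}

\begin{definition}[LMC]
A labelled Markov chain (LMC) $\M=(S,\Sigma,\tau,L)$ consists of:
\begin{itemize}
\item an arbitrary measurable space $(S,\Sigma)$ of states;
\item a kernel $\tau:S\times\Sigma\to[0,1]$, which is a probability measure in its second argument and a measurable function of its first;
\item a measurable labelling $L:S\to\Obs$, where $\Obs=2^{\mathrm{AP}}$ for a finite set $\mathrm{AP}$.
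\end{itemize}
\end{definition}

We write $X_0,X_1,\dots$ for the Markov chain with kernel $\tau$, and $\mathbb P_s$, $\mathbb E_s$ for probability and expectation when $X_0=s$. For measurable $g:S\to[0,1]$, the function
\[
(\tau g)(s)=\int_S g(y)\,\tau(s,\dd y)
\]
is again measurable with values in $[0,1]$. For any probability measure $\mu$ on $(S,\Sigma)$ we have the tail formula
\begin{equation}
\label{eq:tail}
\int_S g\,\dd\mu=\int_0^\infty\mu\{g>t\}\,\dd t=\int_0^\infty\mu\{g\geq t\}\,\dd t .
\end{equation}
It follows by writing $g(y)$ as the length of $[0,g(y))$, or of $[0,g(y)]$, and exchanging the two integrals.

\subsection{Approximate Probabilistic Bisimulation}

For $R\subseteq S\times S$ and $T\subseteq S$, let $R(T)=\{y\mid (x,y)\in R\text{ for some }x\in T\}$.

\begin{definition}[$\eps$-bisimulation]
\label{def:bisim}
Let $\eps\in[0,1]$. An $\eps$-bisimulation on $\M$ is a symmetric relation $R\subseteq S\times S$ that maps each $T\in\Sigma$ to a set $R(T)\in\Sigma$, and whose pairs $(s_1,s_2)$ all satisfy $L(s_1)=L(s_2)$ and
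\begin{equation}
\label{eq:bisim}
\tau(s_2,R(T))\;\geq\;\tau(s_1,T)-\eps\qquad\text{for every }T\in\Sigma .
\end{equation}
States related by some $\eps$-bisimulation are called $\eps$-bisimilar.
\end{definition}

States of two different LMCs are compared inside the disjoint union of the two, so it is enough to consider a single LMC.

\section{Approximate Trace Equivalence for LMCs}
\label{sect:traces}

\begin{definition}[Trace probability]
For $s\in S$, $k\geq0$ and $A\subseteq\Obs^{k+1}$, let
\[
P_k(s,A)=\mathbb P_s\big[(L(X_0),\dots,L(X_k))\in A\big].
\]
\end{definition}

Thus $P_0(s,A)$ is $1$ if $L(s)\in A$, and $0$ otherwise. For $A\subseteq\Obs^{k+2}$ and $\alpha\in\Obs$, put $A_\alpha=\{w\in\Obs^{k+1}\mid \alpha w\in A\}$. Conditioning on $X_1$ gives
\begin{equation}
\label{eq:firststep}
P_{k+1}(s,A)=\int_S P_k(y,A_\alpha)\,\tau(s,\dd y)\qquad\text{when }L(s)=\alpha .
\end{equation}
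Since there are finitely many labels, induction on $k$ shows that every function $P_k(\cdot,A)$ is measurable.

\begin{definition}[$f(k)$-trace equivalence]
Let $f:\mathbb N\to[0,1]$ be non-decreasing. States $s_1,s_2$ are $f(k)$-trace equivalent if, for every $k\geq 0$, the total variation distance
\[
\max_{A\subseteq\Obs^{k+1}}\big|P_k(s_1,A)-P_k(s_2,A)\big|
\]
is at most $f(k)$.
\end{definition}

As noted in \cite{BA17}, this distance measures how well the states can be told apart. Suppose that an observer answers ``$s_1$'' when the trace lies in $A$, and ``$s_2$'' otherwise. The answer is wrong with probability $1-P_k(s_1,A)$ if the chain starts at $s_1$, and with probability $P_k(s_2,A)$ if it starts at $s_2$. We shall bound the sum of these two errors from below.

\section{From $\eps$-Bisimulation to Approximate Trace Equivalence}
\label{sect:main}

We now prove the main result. Throughout, $(1-\eps)^0=1$, also when $\eps=1$.

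\begin{theorem}[Bian and Abate {\cite[Theorem 4]{BA17}}]
\label{thm:main}
In any LMC and for any $\eps\in[0,1]$, two $\eps$-bisimilar states are $(1-(1-\eps)^k)$-trace equivalent.
\end{theorem}

One transition is handled by the following lemma.

\begin{lemma}
\label{lem:step}
Let $R$ be an $\eps$-bisimulation, let $c\geq0$, and let $g,h:S\to[0,1]$ be measurable with $g(x)+h(y)\geq c$ for all $(x,y)\in R$. Then
\[
(\tau g)(s_1)+(\tau h)(s_2)\;\geq\;(1-\eps)\,c\qquad\text{for all }(s_1,s_2)\in R .
\]
\end{lemma}

\begin{proof}
Write $\mu=\tau(s_1,\cdot)$ and $\nu=\tau(s_2,\cdot)$, and let $t\in[0,c]$. The hypothesis gives $R(\{g\leq t\})\subseteq\{h\geq c-t\}$. Hence, by \eqref{eq:bisim},
\[
\nu\{h\geq c-t\}\;\geq\;\mu\{g\leq t\}-\eps\;=\;1-\eps-\mu\{g>t\}.
\]
By \eqref{eq:tail}, with the variable $t$ replaced by $c-t$ in the integral for $h$,
\[
\int_S g\,\dd\mu+\int_S h\,\dd\nu\;\geq\;\int_0^c\big(\mu\{g>t\}+\nu\{h\geq c-t\}\big)\,\dd t\;\geq\;(1-\eps)\,c .
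\]
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $R$ be an $\eps$-bisimulation. We show by induction on $k$ that, for all $(s_1,s_2)\in R$ and all $A\subseteq\Obs^{k+1}$,
\begin{equation}
\label{eq:claim}
\big(1-P_k(s_1,A)\big)+P_k(s_2,A)\;\geq\;(1-\eps)^k .
\end{equation}
For $k=0$ the left side equals $1$, because $L(s_1)=L(s_2)$.

Assume \eqref{eq:claim} for $k$. Take $(s_1,s_2)\in R$, with common label $\alpha$, and $A\subseteq\Obs^{k+2}$. Put $h=P_k(\cdot,A_\alpha)$ and $g=1-h$. The induction hypothesis says that $g(x)+h(y)\geq(1-\eps)^k$ for all $(x,y)\in R$. So \eqref{eq:firststep} and Lemma~\ref{lem:step} give
\[
\big(1-P_{k+1}(s_1,A)\big)+P_{k+1}(s_2,A)\;=\;(\tau g)(s_1)+(\tau h)(s_2)\;\geq\;(1-\eps)^{k+1},
\]
which completes the induction.

Finally, \eqref{eq:claim} reads $P_k(s_1,A)-P_k(s_2,A)\leq1-(1-\eps)^k$, and replacing $A$ by its complement changes the sign of the difference.
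\qed
\end{proof}

The bound cannot be lowered. For completeness we verify this on the example from \cite{BA17}.

\begin{theorem}[{\cite[Theorem 5]{BA17}}]
\label{thm:tight}
For each $\eps\in[0,1]$, some LMC has $\eps$-bisimilar states that attain the bound of Theorem~\ref{thm:main} for every $k$.
\end{theorem}

\begin{proof}
Take three states $s_1,s_2,v$, labelled $\emptyset,\emptyset,\{a\}$. The states $s_1$ and $v$ are absorbing, while $s_2$ moves to $v$ with probability $\eps$ and otherwise stays. Let $R=\{(s_1,s_2),(s_2,s_1)\}$, and consider $(p,q)\in R$ and a set $T$. If $p\in T$, then $q\in R(T)$ and so $\tau(q,R(T))\geq1-\eps$. If $p\notin T$, then $\tau(p,T)\leq\eps$. In both cases \eqref{eq:bisim} holds. The trace made of $k+1$ empty labels has probability $1$ from $s_1$ and $(1-\eps)^k$ from $s_2$.
\qed
\end{proof}

\section{Application to Expected Rewards}
\label{sect:rewards}

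Lemma~\ref{lem:step} does not mention traces, and can be iterated from any pair of functions.

\begin{theorem}
\label{thm:rewards}
Let $R$ be an $\eps$-bisimulation, let $\eta\in[0,1]$, and let $r:S\to[0,1]$ be measurable with $|r(x)-r(y)|\leq\eta$ for all $(x,y)\in R$. Then, for all $(s_1,s_2)\in R$ and $k\geq0$,
\[
\big|\,\mathbb E_{s_1}[r(X_k)]-\mathbb E_{s_2}[r(X_k)]\,\big|\;\leq\;1-(1-\eta)(1-\eps)^k .
\]
For each $\eps$ and $\eta$, there is an example in which equality holds for all $k$.
\end{theorem}

\begin{proof}
We have $(1-r(x))+r(y)\geq1-\eta$ on $R$. Applying Lemma~\ref{lem:step} $k$ times gives
\[
\big(1-(\tau^kr)(s_1)\big)+(\tau^kr)(s_2)\;\geq\;(1-\eta)(1-\eps)^k .
\]
Since $(\tau^kr)(s)=\mathbb E_s[r(X_k)]$ and $R$ is symmetric, the bound follows. For equality, use the LMC of Theorem~\ref{thm:tight} with $r(s_1)=0$, $r(s_2)=\eta$ and $r(v)=1$.
\qed
\end{proof}

Summing over $k$ with a discount $\gamma\in[0,1)$, the expected discounted rewards of related states differ by at most
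\[
\frac1{1-\gamma}-\frac{1-\eta}{1-\gamma(1-\eps)},
\]
and the same example attains this value. Lobel and Parr \cite[Theorem 1]{LP24} found this expression, with essentially the same extremal example, for the case where each state is compared with its own copy in a perturbed model.

\section{Other Routes to the Bound}
\label{sect:other}

It may help to see why Hall's theorem can be dispensed with. Fix related states with successor distributions $\mu$ and $\nu$. Call a pair of measurable functions $g,h:S\to[0,1]$ a \emph{fractional cover} if $g(x)+h(y)\geq1$ on $R$, and a \emph{cover} if in addition $g$ and $h$ take only the values $0$ and $1$. Its weight is $\int g\,\dd\mu+\int h\,\dd\nu$. Condition \eqref{eq:bisim} says that every cover weighs at least $1-\eps$. Up to scaling, the induction needs the same statement for fractional covers.

A proof by matching gets there in two moves. It first passes from covers to a coupling of $\mu$ and $\nu$ that gives $R$ mass at least $1-\eps$, which is the hard direction of a duality theorem. It then integrates $g(x)+h(y)$ against that coupling. Lemma~\ref{lem:step} replaces both moves by the remark that a fractional cover is the average, over $t\in[0,1]$, of the covers given by the sets $\{g>t\}$ and $\{h\geq1-t\}$.

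On general spaces the route through couplings meets a further obstacle: the coupling need not exist. The standard example of a strict order fits Definition~\ref{def:bisim}.

\begin{theorem}
There is a non-empty $0$-bisimulation $R$, Borel on a standard Borel space, such that for no $(s_1,s_2)\in R$ is there a coupling of $\tau(s_1,\cdot)$ and $\tau(s_2,\cdot)$ that gives $R$ mass $1$.
\end{theorem}

\begin{proof}
Let $S$ be the disjoint union of two copies $I_1,I_2$ of $(0,1)$, with constant label, and let each state of $I_i$ move according to the uniform distribution $\lambda_i$ on $I_i$. Relate $x\in I_1$ and $y\in I_2$, in both directions, when $x<y$. If $T\cap I_1$ is non-empty with infimum $a$, then $R(T)\cap I_2=(a,1)$, so $\lambda_2(R(T))=1-a\geq\lambda_1(T)$. If $T\cap I_1$ is empty, so is $R(T)\cap I_2$, and both measures are $0$. Using suprema, we likewise see that $R(T)\cap I_1$ is an interval with $\lambda_1(R(T))\geq\lambda_2(T)$. So $R$ is a $0$-bisimulation. A coupling concentrated on $R$ would give uniform variables $X,Y$ with $X<Y$ almost surely, although their means are equal.
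\qed
\end{proof}

This obstacle can be circumvented, for instance by enlarging the relation or by working with finite partitions. The proof in \cite{BA17} does the latter. It approximates by a simple function, refines the partition by its images under $R$, removes atoms by taking a product with an interval, and adds a dummy part of mass $\eps$. It then applies the theorem of \cite{BV75}, builds a second simple function from the matching, and closes with an algebraic lemma. None of these steps is needed in Section~\ref{sect:main}.

\section{Conclusions and Extensions}

The sharp trace bound for $\eps$-bisimilar states follows from one inclusion between level sets, one integration and an induction on the length of the trace.

The argument uses less than Definition~\ref{def:bisim} provides. The proof of Theorem~\ref{thm:main} never appeals to the symmetry of $R$, so the theorem also holds for one-directional relations that preserve labels and satisfy \eqref{eq:bisim}. The measurability of $R(T)$ can be dropped as well, provided that \eqref{eq:bisim} is read as in \cite{S16}: $\tau(s_2,U)\geq\tau(s_1,T)-\eps$ whenever $T,U\in\Sigma$ and $R(T)\subseteq U$. This is the only form in which Lemma~\ref{lem:step} uses it.

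\end{document}
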